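\documentclass[reprint,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{A Lower Bound on Induced Gravitational Waves from Heating Phase Transitions in Warm Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first-order phase transition triggered by heating during warm inflation has so far been assigned one gravitational wave signal, the one radiated directly by its bubbles. We show that a second signal must accompany it. For any short transition, isotropy ties the stress that sources tensor modes to a source of curvature perturbations. This bounds the curvature spectrum from below by the tensor spectrum, independently of the wall speed and the collision model. The waves induced after inflation then obey $\bar\Omega_{\rm ind}\ge\frac{9}{80}\mathcal J^2\epsilon_r^{-4}\bar\Omega_{\rm dir}^2$, where $\epsilon_r$ is at most the slow-roll parameter and $\mathcal J$ depends only on the background. We evaluate $\mathcal J$ for a cold start at weak dissipation, for a stationary bath at any dissipation ratio $Q$, and for overdamped heating at large $Q$. In the last case, for friction proportional to $T^n$, the curvature spectrum has the shape $k^{3+6n}e^{-k^2/k_D^2}$ and the induced signal grows as $Q^{6n+3}$ at fixed transition parameters. Strong dissipation, previously regarded as unfavorable, can thus bring weak and fast transitions within reach of BBO and DECIGO.
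\end{abstract}

\maketitle

\section{Introduction}

In warm inflation (WI), friction on the inflaton feeds a thermal bath while the Universe accelerates~\cite{Berera,MWI}. If the temperature of the bath rises, it can cross a first-order phase transition from below. Such heating phase transitions (hPTs) have been studied as sources of gravitational waves (GWs) during reheating~\cite{BuenAbad}, and their hydrodynamics has been classified~\cite{Barni}.

Sui, Liu and Cai~\cite{SLC} placed an hPT inside WI. They predicted an oscillating low-frequency peak from its bubble collisions, together with a high-frequency peak from the cooling transition (cPT) that reverses it after inflation. They found the first peak to fall steeply with the heating rate, and concluded that strong dissipation is difficult to probe. Their hPT signal is the tensor perturbation sourced directly by the bubbles. This channel is by now well understood, analytically~\cite{Jiang,An,SSW} and on the lattice~\cite{Zou}. Its power is proportional to the square of the energy fraction of the source, which for a warm bath is slow-roll suppressed.

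Scalar perturbations need not share this suppression. Mirbabayi \emph{et al.}~\cite{MSSZ} argued that inflationary sources of tensor modes generically emit more scalar power by a factor of order $\epsilon^{-2}$. An \emph{et al.}~\cite{AnPTA} computed the secondary GWs of a transition coupled to a cold inflaton, and the fluctuations of the local transition time are known~\cite{Elor,Kim}. In WI there is a further effect, found by Graham and Moss~\cite{GM}: temperature-dependent friction gives the scalar fluctuations a growing mode. It has been studied in detail for thermal noise~\cite{BBR,MG}, and enhanced thermal fluctuations have been used to generate induced GWs~\cite{Ballesteros,Ferraz}. To our knowledge, the curvature perturbation produced by a phase transition in the warm bath has not been computed.

In this paper we compute it. Our main results are the inequalities \eqref{main1} and \eqref{main2}. The first relates the curvature and tensor spectra of a short hPT, and the second relates its induced and direct GW energies. Neither contains any parameter of the bubbles. We evaluate their coefficients in three regimes and find that, for the values of $Q$ and $\epsilon_r$ examined below, a direct signal large enough to be seen is always exceeded by the induced one.

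Section~\ref{sec2} describes the thermal history and its linear response. Section~\ref{sec3} derives the GW signals and discusses their detectability, and Section~\ref{sec4} concludes. We use $c=\hbar=1$ and write $M_{\rm pl}$ for the reduced Planck mass.

\section{Thermal history and linear response}
\label{sec2}

\subsection{The Model}

The inflaton and the bath exchange energy and momentum through a force $\mathcal F$,
\begin{equation}
\Box\phi-V_{,\phi}=\mathcal F,\qquad
\nabla_\mu T^{\mu\nu}=-\mathcal F\,\nabla^\nu\phi .
\label{eom}
\end{equation}
Away from the transition the bath is an ideal radiation fluid with enthalpy $w\propto T^4$ and four-velocity $U^\mu$, and $\mathcal F=\Upsilon U^\mu\partial_\mu\phi$. We take $\Upsilon\propto T^n$ with $0<n<4$. Minimal warm inflation has $n=3$~\cite{MWI}.

As in Ref.~\cite{SLC}, $H$ and $V_{,\phi}$ are treated as constants and the transition is weak, with strength $\alpha\ll1$. We work at leading order in slow roll, so scalar metric perturbations drop out in the flat gauge. We also neglect the $O(\alpha)$ change of the background across the transition.

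The steady state, labeled $e$, satisfies
\begin{equation}
3H(1+Q)\dot\phi_e=-V_{,\phi},\qquad w_e=Q\dot\phi_e^2 ,
\end{equation}
where $Q\equiv\Upsilon_e/3H$. The gravitational weight of the bath is
\begin{equation}
\epsilon_r\equiv\frac{w_e}{2M_{\rm pl}^2H^2}=\frac{Q}{1+Q}\,\epsilon_H ,
\end{equation}
with $\epsilon_H$ the Hubble slow-roll parameter.

\subsection{Temperature Evolution}

Let $\theta=T/T_e$ and $x=\dot\phi/\dot\phi_e$, and let a prime denote $d/dN$ with $N=\ln a$. The homogeneous equations are
\begin{align}
x'+3x+3Q\theta^nx&=3(1+Q),\nonumber\\
(\theta^4)'+4\theta^4&=4\theta^nx^2 .
\label{bg}
\end{align}
We consider any solution that tends to $x=\theta=1$. A star denotes the time of the hPT.

Two limits can be integrated. For $Q\ll1$ a slowly rolling inflaton keeps $x=1$, so
\begin{equation}
\theta^{4-n}=1-(1-\theta_*^{4-n})\,e^{-(4-n)(N-N_*)} .
\label{weakbg}
\end{equation}
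This is the cold start of Ref.~\cite{SLC} at weak dissipation. For $Q\gg1$ with overdamped motion, $x=\theta^{-n}$ and
\begin{equation}
\theta^{4+n}=1-(1-\theta_*^{4+n})\,e^{-(4+n)(N-N_*)} .
\label{strongbg}
\end{equation}
This describes, for example, a warm bath heating up after the potential has steepened. The limit $\theta_*\to1$ also covers a transition triggered by the slow drift of $T_e$.

The inverse duration of the transition is $\beta=\hat\beta\,\dot T/T$, where $\hat\beta$ is set by the bounce action. On the history \eqref{strongbg}, $\beta/H=\hat\beta(\theta_*^{-4-n}-1)$. In overdamped heating, therefore, a large $Q$ does not by itself make the transition faster.

\subsection{Response of the Curvature Perturbation}

During the transition the bath contains walls, flows and two phases. Equation~\eqref{eom} still holds for long wavelengths if all short-wavelength stress is counted in $T^{\mu\nu}$. For a mode with $z\equiv k/aH$ we write
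\begin{align}
&\delta\phi=\dot\phi_e\varphi/H,\qquad T^0{}_i=-(w_e/H)\,\partial_iu,\nonumber\\
&\delta T^i{}_j=w_e(\psi\,\delta_{ij}+\pi_{ij}),\qquad \delta\rho=3w_e(\psi+s),\nonumber\\
&\delta\mathcal F=\Upsilon_e\dot\phi_e f,\qquad f=\theta^n\varphi'+nx\theta^{n-4}\psi+g .
\label{defs}
\end{align}
These relations define three sources: the traceless stress $\pi_{ij}$, the trace term $s$, and the excess friction $g$. All three vanish for an ideal radiation bath, for which $\delta T/T=\psi/\theta^4$. With $\sigma\equiv\hat k_i\hat k_j\pi_{ij}$, Eq.~\eqref{eom} gives
\begin{align}
\varphi''+3\varphi'+z^2\varphi&=-3Qf,\nonumber\\
\psi'+4\psi+\tfrac13z^2u&=xf+x\theta^n\varphi'-s'-3s,\nonumber\\
u'+3u-\psi&=3x\theta^n\varphi+\sigma .
\label{pert}
\end{align}

At late times $z\to0$ and $x,\theta\to1$. The free solutions then behave as $e^{\lambda N}$ with $\lambda=0$, $\lambda=-3$, or $d(\lambda)=0$, where
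\begin{equation}
d(\lambda)=(\lambda+3+3Q)(\lambda+4-n)+6nQ .
\end{equation}
Both roots of $d$ have negative real part. Only the adiabatic mode $u=\varphi={\rm const}$ survives, and $\zeta=-\varphi(\infty)$.

To find this constant, define $I=A\varphi'+B\varphi+C\psi+Du$ and $G\equiv3QA-xC$. Let the coefficients obey the adjoint equations
\begin{subequations}
\label{adj}
\begin{align}
A'&=3A-B+\theta^n(G-xC),\label{adjA}\\
B'&=z^2A-3x\theta^nD,\label{adjB}\\
C'&=4C-D+nx\theta^{n-4}G,\label{adjC}\\
D'&=3D+\tfrac13z^2C .\label{adjD}
\end{align}
\end{subequations}
The adjoint exponents are $-\lambda$, so there is exactly one solution that stays bounded as $N\to\infty$ and has $B\to1$. It has $D\to0$, and hence $I\to\varphi(\infty)$. Substituting Eq.~\eqref{pert} into $I'$, the terms in $\varphi'$, $\varphi$, $\psi$ and $u$ cancel by the four equations \eqref{adj}, respectively. What remains is
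\begin{equation}
I'=-Gg-C(s'+3s)+D\sigma .
\end{equation}
Integrating by parts gives the part of $\zeta$ produced by the transition,
\begin{equation}
\zeta=\int dN\,\big(Gg+Es-D\sigma\big),\qquad E\equiv3C-C' .
\label{zeta}
\end{equation}
The functions $G$, $E$ and $D$ depend only on $k$ and the background.

\section{Gravitational wave signatures}
\label{sec3}

\subsection{Direct and Induced GWs from the hPT}

We assume that the sources are statistically homogeneous and isotropic. We also assume that they act for a short time $\Delta t$, a few times $\beta^{-1}$, and are correlated over no more than a comparable distance. This is the class of short-lived causal sources~\cite{Caprini}, which includes the collision source of Ref.~\cite{SLC}.

Consider modes for which $\Delta t$ is short compared with $a/k$ and with the time on which the response functions vary. Only the impulses $\hat\pi_{ij}=\int dN\,\pi_{ij}$, $\hat g$ and $\hat s$ then matter. From now on $z$, $G$, $E$ and $D$ are evaluated at $N_*$ unless they appear in a differential equation.

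For these modes the spectra of the impulses equal their values at $k=0$, up to corrections of order $(k\Delta t/a)^2$. At $k=0$ no direction is singled out, and there is only one isotropic tensor that is symmetric and traceless in each of two index pairs. The dimensionless spectrum of $\hat\pi_{ij}$ is therefore
\begin{equation}
\mathcal P_{ij,lm}=\mathcal Nz^3\Big[\tfrac12(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})-\tfrac13\delta_{ij}\delta_{lm}\Big]
\label{white}
\end{equation}
for a single constant $\mathcal N\ge0$. The transverse-traceless part has power $2\mathcal Nz^3$, and $\hat\sigma$ has power $\frac23\mathcal Nz^3$. Moreover, there is no nonzero isotropic traceless tensor of rank two, so $\hat\pi_{ij}$ is uncorrelated with $\hat g$ and $\hat s$.

\emph{Direct signal.} Tensor modes obey
\begin{equation}
h_{ij}''+3h_{ij}'+z^2h_{ij}=4\epsilon_r\pi_{ij}^{TT} .
\end{equation}
They freeze at $h_{ij}=4\epsilon_rW\hat\pi^{TT}_{ij}$, where $W=j_1(z)/z$ and $j_1$ is the spherical Bessel function. Thus
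\begin{equation}
\mathcal P_h=32\,\epsilon_r^2\,\mathcal N\,z^3W^2 .
\label{Ph}
\end{equation}
After re-entry in the radiation era, $\Omega_{\rm dir}=\mathcal P_h/24$. A bar will denote an integral over $\ln k$. Since $\int_0^\infty j_1^2\,dz=\pi/6$, and this integral is dominated by $z$ of order unity,
\begin{equation}
\bar\Omega_{\rm dir}=\frac{2\pi}{9}\,\epsilon_r^2\,\mathcal N .
\label{Odir}
\end{equation}
Present-day values of $h^2\Omega$ follow on multiplying by $1.67\times10^{-5}(100/g_*)^{1/3}$.

Equation~\eqref{Ph} is the known result for a short source~\cite{An,SSW}. It lacks the extra factor $H^2/H_{\rm rd}^2$ applied in Ref.~\cite{SLC}, where $H_{\rm rd}$ is the Hubble rate when radiation domination begins. That factor is absent because $h_{ij}$ is constant outside the horizon, so a fall of $H$ shifts the frequency but not the amplitude.

In the envelope approximation with luminal walls, the flat-space spectrum is $(\kappa\rho_{\rm vac}/\rho_{\rm tot})^2(H/\beta)^2\Delta$, where $\kappa$ is the efficiency factor. The fit of Ref.~\cite{JT} gives $\Delta\simeq0.35(k/a\beta)^3$ at small $k$. In our notation the same spectrum is $\frac43\epsilon_r^2\mathcal Nz^3$, and $\rho_{\rm vac}/\rho_{\rm tot}=\alpha\theta_*^4\epsilon_r/2$. Hence
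\begin{equation}
\mathcal N\simeq0.066\,(\kappa\alpha\theta_*^4)^2(H/\beta)^5 .
\label{Nenv}
\end{equation}
We use this value only in numerical examples.

\emph{Curvature spectrum.} Equations~\eqref{zeta} and \eqref{white} give
\begin{equation}
\frac{\mathcal P_\zeta}{z^3}=\tfrac23\mathcal ND^2+\mathcal N_{gg}G^2+2\mathcal N_{gs}GE+\mathcal N_{ss}E^2 ,
\label{Pz}
\end{equation}
where $\mathcal N_{ab}z^3$ are the spectra of $\hat g$ and $\hat s$. The last three terms are the power of $G\hat g+E\hat s$, so their sum is nonnegative. Eliminating $\mathcal N$ with Eq.~\eqref{Ph}, we obtain
\begin{equation}
W^2\,\mathcal P_\zeta(k)\ \ge\ \frac{D^2}{48\,\epsilon_r^2}\,\mathcal P_h(k).
\label{main1}
\end{equation}
This holds for every $Q$ and every heating history. Equality holds for $\hat g=\hat s=0$, so the coefficient cannot be raised without more information about the source. Independent contributions to $\zeta$, such as thermal noise, only add to the left side.

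The scaling $\epsilon_r^{-2}$ is the one anticipated in Ref.~\cite{MSSZ}. Equation~\eqref{main1} supplies the coefficient, and it shows that the other scalar sources cannot cancel the effect.

\emph{Induced signal.} Each wavelength contains many independent cells, so $\zeta$ is Gaussian to leading order. For Gaussian $\zeta$ re-entering in the radiation era~\cite{ERR,KT},
\begin{align}
\Omega_{\rm ind}(k)&=\int\frac{dq_1\,dq_2}{k^2}\;\mathcal T\,\mathcal P_\zeta(q_1)\mathcal P_\zeta(q_2),\\
\mathcal T&=\tfrac34(1-\mu^2)^2Y^4\Big[\Big(\ln\Big|\frac{1+Y}{1-Y}\Big|-\frac2Y\Big)^2\nonumber\\
&\hspace{2.9cm}+\pi^2\,\Theta(1+Y)\Big].
\end{align}
Here $\Theta$ is the step function, the integral is over $|\mu|\le1$, and
\begin{equation}
\mu=\frac{q_1^2+q_2^2-k^2}{2q_1q_2},\qquad Y=\frac{q_1^2+q_2^2-3k^2}{2q_1q_2}.
\end{equation}
Put $b=(q_1^2+q_2^2)/2q_1q_2$, so that $Y=3\mu-2b$ and $k^2=2q_1q_2(b-\mu)$. Trading $k$ for $\mu$ gives
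\begin{equation}
\bar\Omega_{\rm ind}=\int d\ln q_1\,d\ln q_2\;\mathcal P_\zeta(q_1)\mathcal P_\zeta(q_2)\int_{-1}^1\frac{\mathcal T\,d\mu}{4(b-\mu)^2}.
\end{equation}

The integrand is nonnegative, so discarding part of it gives a lower bound. We keep $q_1$ and $q_2$ in a band $[q,\sqrt3\,q]$, the range $-1<Y<0$, and the $\pi^2$ term. In this region $1\le b\le2/\sqrt3$ and $1/3\le\mu<0.77$. Therefore $\mu(1-\mu)>0.17>b-1$, which is equivalent to $1-\mu^2>b-\mu$. The $\mu$ integral is then at least
\begin{equation}
\frac{3\pi^2}{16}\int_{-1}^0Y^4\,\frac{dY}{3}=\frac{\pi^2}{80},
\end{equation}
and we find
\begin{equation}
\bar\Omega_{\rm ind}\ge\frac{\pi^2}{80}\,\mathcal A^2,\qquad
\mathcal A\equiv\int_q^{\sqrt3q}\mathcal P_\zeta\,d\ln k .
\label{band}
\end{equation}
The energy we have kept lies in $\sqrt{2/3}\,q<k<2q$. This range is shorter than one e-fold, so the peak of $\Omega_{\rm ind}$ obeys the same bound.

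For any band in the range of validity of Eq.~\eqref{white}, define
\begin{equation}
\mathcal J\equiv\int_{z_1}^{\sqrt3z_1}z^2D^2\,dz ,\qquad z_1=\frac{q}{a_*H}.
\end{equation}
Equations~\eqref{Odir} and \eqref{Pz} give
\begin{equation}
\mathcal A\ge\tfrac23\mathcal N\mathcal J=\frac{3\mathcal J}{\pi\epsilon_r^2}\,\bar\Omega_{\rm dir},
\label{Abound}
\end{equation}
and Eq.~\eqref{band} becomes
\begin{equation}
\bar\Omega_{\rm ind}\ \ge\ \frac{9}{80}\,\frac{\mathcal J^2}{\epsilon_r^4}\,\bar\Omega_{\rm dir}^2 .
\label{main2}
\end{equation}
The wall speed, the efficiency factor and the details of the collisions have all dropped out. It remains to find $\mathcal J$.

\subsection{Dependence on the Dissipation Strength}

\emph{Stationary bath, any $Q$.} For $x=\theta=1$, expand $A=\sum_jA_jz^{2j}$, and similarly for $B$, $C$ and $D$. Since $z'=-z$, Eq.~\eqref{adj} gives $B_0=1$, $D_0=0$ and
\begin{align}
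D_j&=-\frac{C_{j-1}}{3(2j+3)},\qquad B_j=\frac{3D_j-A_{j-1}}{2j}\quad(j\ge1),\nonumber\\
A_j&=\frac{(2j+4-n)B_j+2D_j}{d(2j)},\nonumber\\
C_j&=\frac{(2j+3+3Q)D_j-3nQB_j}{d(2j)} .
\label{rec}
\end{align}
The denominators are positive. The matrix taking $(A_{j-1},C_{j-1})$ to $(A_j,C_j)$ is $O(j^{-2})$, so the series converge for all $z$.

For example, with $n=3$, $Q=10$ and $\xi=z^2/100$,
\begin{align}
D={}&2.8169\,\xi+4.3536\,\xi^2-0.0630\,\xi^3\nonumber\\
&-0.4784\,\xi^4+0.0844\,\xi^5+\dots
\end{align}
Table~\ref{tab} lists values obtained by summing the series by hand, to 17 terms for $Q=10$ and 27 terms for $Q=100$. Simpson's rule on the tabulated bands gives
\begin{equation}
\mathcal J\simeq2.3\times10^6\ \ (Q=10),\qquad \mathcal J\simeq4\times10^{12}\ \ (Q=100).
\label{Jnum}
\end{equation}
For $Q=100$ it also gives $\int z^2G^2dz\simeq5\times10^{11}$.

\begin{table}[t]
\caption{Response functions of a stationary bath with $n=3$, from Eq.~\eqref{rec}.}
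\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$Q=10$ & $z^2$ & 200 & 300 & 400 & 500 & 600\\
 & $D$ & 17.5 & 25.9 & 27.9 & 23.5 & 15.1\\
\hline
$Q=100$ & $z^2$ & 1000 & 2000 & 3000 & & \\
 & $D/10^3$ & 2.46 & 9.68 & 12.3 & & \\
 & $G/10^3$ & 0.944 & 3.30 & 4.04 & & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Weak dissipation, cold start.} Take $n=3$ and $Q\ll1$. At leading order $A=W$, while $C$ and $D$ are $O(Q)$. Where $\theta=1$, Eqs.~\eqref{adjC} and \eqref{adjD} combine into
\begin{equation}
\big[(z\partial_z)^2-4+c_s^2z^2\big](zD)=3Qz^3W,\qquad c_s^2=\tfrac13 .
\end{equation}
The solution with $D=O(z^2)$ is
\begin{align}
zD=\frac{3\pi Q}{2}\int_0^z dy\,yj_1(y)\big[&Y_2(c_sz)J_2(c_sy)\nonumber\\
&-J_2(c_sz)Y_2(c_sy)\big].
\end{align}
Its large-$z$ limit follows from formula 6.576.3 of Ref.~\cite{GR}, which gives
\begin{equation}
\int_0^\infty yj_1(y)K_2(py)\,dy=\frac{\pi}{2p^2\sqrt{1+p^2}} .
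\end{equation}
We continue to $p=-ic_s$, using $K_2(-iy)=\frac\pi2[Y_2(y)-iJ_2(y)]$. The integral with $J_2$ then vanishes, and the integral with $Y_2$ equals $-3\sqrt{3/2}$. Thus $zD\to\frac{9\pi}{2}\sqrt{3/2}\,QJ_2(c_sz)$.

The heating stage acts on modes with $z\gg1/\theta_*$ while they are deep inside the horizon. There $(C,D)$ is an oscillator with amplitude ratio $|D|/|C|=c_sz$. Its Wronskian has logarithmic derivative $7-3/\theta$, and Eq.~\eqref{weakbg} gives $1/\theta=(\ln a\theta)'$. The Wronskian is therefore proportional to $a^7(a\theta)^{-3}$, and the WKB amplitude obeys $D^2\propto z^{-3}\theta^{-3}$. The forcing by $W$ is not resonant and adds only a term $O(Q/z^2)$ to $D$. Hence
\begin{equation}
z^3D^2\simeq\frac{243\sqrt3\,\pi}{4}\,\frac{Q^2}{\theta_*^3}\,\cos^2\Big(\frac{z}{\sqrt3}-\frac\pi4\Big).
\label{weak}
\end{equation}
The lower bound on $\mathcal P_\zeta$ is a flat, acoustically modulated plateau. Averaging over the oscillations gives $\mathcal J\simeq91\,Q^2\theta_*^{-3}$. Since $\epsilon_r\simeq Q\epsilon_H$, the small factor $Q$ cancels in Eq.~\eqref{main2}:
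\begin{equation}
\bar\Omega_{\rm ind}\gtrsim9\times10^2\,\theta_*^{-6}\,\epsilon_H^{-4}\,\bar\Omega_{\rm dir}^2 .
\label{weak2}
\end{equation}

\emph{Strong dissipation, overdamped heating.} We now take $Q\to\infty$ on the history \eqref{strongbg}, with $\theta_*$ and $z_*^2/Q$ fixed, and match two expansions. Throughout, $z\ll Q$ and $A=O(G/Q)$, so Eq.~\eqref{adjA} reduces to $G=\theta^{-n}(B+C)$.

In the late region $z^2\ll Q$, the heating has ended and the term $z^2A$ is negligible. The recurrence \eqref{rec} becomes
\begin{equation}
\frac{B_{j+1}}{B_j}=-\frac{j-3n/2}{12\,(j+1)(j+5/2)(j+2+n/2)},
\end{equation}
so that
\begin{equation}
B={}_1F_2\Big(-\frac{3n}{2};\frac52,2+\frac n2;-\frac{z^2}{12}\Big).
\end{equation}
The standard large-argument expansion~\cite{DLMF} gives $B\simeq\mathcal K_n(z^2/12)^{3n/2}$, with
\begin{equation}
\mathcal K_n=\frac{\Gamma(5/2)\,\Gamma(2+n/2)}{\Gamma(5/2+3n/2)\,\Gamma(2+2n)} .
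\end{equation}
In particular $\mathcal K_3=45\pi/(32\cdot10!)$. The power $z^{3n}$ is the growing mode of Ref.~\cite{GM}. The expansion also has an oscillating part, of order $z^{-4-2n}$.

In the early region $z\gg1$, Eqs.~\eqref{adjC} and \eqref{adjD} describe a fast oscillator driven by $B$. Its free motion continues the oscillating part just found. The heating stage changes that amplitude only by a factor independent of $Q$, so it remains negligible. The driven motion has $C=O(D/z^2)$ by Eq.~\eqref{adjD}, and then $D=n\theta^{-4}G$ by Eq.~\eqref{adjC}. Equation~\eqref{adjB} closes:
\begin{equation}
\frac{B'}{B}=\frac{z^2}{3Q}\,\theta^{-n}-3n\,\theta^{-4-n}.
\end{equation}
On the history \eqref{strongbg}, $\theta^{-4-n}=(\ln a\theta)'$. Integrating, and matching in $1\ll z^2\ll Q$, we obtain
\begin{equation}
G=\frac{\mathcal K_n}{\theta_*^{4n}}\Big(\frac{z^2}{12}\Big)^{3n/2}e^{-\Lambda z^2/6Q},\qquad D=\frac{n}{\theta_*^{4}}\,G ,
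\label{strong}
\end{equation}
where
\begin{align}
\Lambda&=2\int_{N_*}^\infty e^{-2(N-N_*)}\theta^{-n}\,dN\nonumber\\
&={}_2F_1\Big(\frac{n}{4+n},\frac{2}{4+n};\frac{6+n}{4+n};1-\theta_*^{4+n}\Big).
\end{align}

Here $E=O(G/Q)$. Unless $\hat s$ exceeds the other sources by a factor of order $Q$, all surviving terms in Eq.~\eqref{Pz} have the same dependence on $k$:
\begin{equation}
\mathcal P_\zeta=\Big(\mathcal N_{gg}+\frac{2n^2\mathcal N}{3\theta_*^{8}}\Big)\frac{\mathcal K_n^2}{12^{3n}\theta_*^{8n}}\;z^{3+6n}\,e^{-\Lambda z^2/3Q}.
\label{shape}
\end{equation}
The spectrum peaks at
\begin{equation}
z_p^2=\frac{9(1+2n)Q}{2\Lambda},
\end{equation}
and its width in $\ln k$ is about $(6+12n)^{-1/2}$. The bubbles and the heating history affect only the height and position of the peak, so its shape measures $n$.

Both the height and $\mathcal J$ scale as $Q^{3n+3/2}$. At fixed transition parameters the induced signal therefore grows as $Q^{6n+3}$, which is $Q^{21}$ for minimal warm inflation. The impulse approximation requires $\beta/H\gg z_p$. Even if $\beta/H$ is raised in proportion to $z_p$, the height still grows as $Q^{3n-1}$.

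Equation~\eqref{strong} is asymptotic. The neglected terms are $O(1/Q)$ per e-fold, giving a relative error $O(Q^{-1}\ln Q)$, and the coefficient is large. For $Q=100$ it gives $D\simeq304$, $1300$ and $1520$ at the three points of Table~\ref{tab}. It thus reproduces the shape to ten percent but is too low by a factor of about eight. The numbers below use the convergent series.

\subsection{Detectability and Physical Implications}

By Eq.~\eqref{main2}, the induced signal exceeds the direct one as soon as
\begin{equation}
\bar\Omega_{\rm dir}>\frac{80\,\epsilon_r^4}{9\,\mathcal J^2}.
\end{equation}
Take $n=3$ and $g_*=100$. For a stationary bath with $Q=10$ and $\epsilon_r=10^{-2}$, the threshold today is $h^2\bar\Omega_{\rm dir}=3\times10^{-25}$. For a weakly dissipative cold start with $\theta_*=1/2$ and $\epsilon_H=10^{-2}$, it is $3\times10^{-18}$. Both lie below the sensitivity of BBO and DECIGO, which is roughly $10^{-17}$~\cite{Schmitz}.

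Equation~\eqref{Abound} also limits the direct signal. If $\zeta$ is to remain perturbative, say $\mathcal A\le0.1$, then
\begin{equation}
h^2\bar\Omega_{\rm dir}\lesssim
\begin{cases}
8\times10^{-13}\,\epsilon_r^2, & Q=10,\\
4\times10^{-19}\,\epsilon_r^2, & Q=100.
\end{cases}
\end{equation}
At $Q=100$ the oscillating collision peak of a short hPT is out of reach for these detectors, whatever the bubbles do.

The induced peak can nevertheless be seen. The reference point $T_e=10^{14}$~GeV, $H=10^{10}$~GeV of Ref.~\cite{SLC} has a radiation density of $1.8\times3M_{\rm pl}^2H^2$ for $g_*=100$, which is incompatible with inflation, so we choose another. Let $T_e=10^{10}$~GeV and $\epsilon_r=10^{-2}$, which gives $H\simeq2\times10^3$~GeV. Let $Q=100$, $\theta_*\simeq1$, $\beta/H=500$ and $\kappa\alpha=10^{-3}$. The band of Table~\ref{tab} then has $k/a_*\beta\le0.11$. Equations~\eqref{Odir}, \eqref{Nenv} and \eqref{main2} give
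\begin{equation}
h^2\bar\Omega_{\rm dir}\simeq2.5\times10^{-30},\qquad
h^2\bar\Omega_{\rm ind}\gtrsim7\times10^{-23}.
\end{equation}
The same collisions thus yield at least $10^7$ times more GW energy through $\zeta$ than they radiate directly. This lower bound scales as $(\kappa\alpha)^4$. If the envelope model is extended to $\kappa\alpha=0.05$, it reaches $4\times10^{-16}$.

The scalar sources can add much more. Suppose that $\ln\Upsilon$ differs between the two phases by $\gamma$, with $\alpha\ll|\gamma|\ll1$. A point that converts late by $\delta t$ has $\hat g=-\gamma H\delta t$. For exponential Poisson nucleation with luminal walls, the dimensionless spectrum of $\beta\,\delta t$ at small $k$ is $2.761\times8\pi\,(k/a\beta)^3$~\cite{Elor,Kim}. Therefore
\begin{equation}
\mathcal N_{gg}\simeq69\,\gamma^2(H/\beta)^5 .
\end{equation}
A one percent change of the friction in the example above gives $\mathcal A\simeq10^{-4}$, and Eq.~\eqref{band} gives
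\begin{equation}
h^2\bar\Omega_{\rm ind}\gtrsim2\times10^{-14}.
\end{equation}
This is about three orders of magnitude above the sensitivity quoted above, and it is not suppressed by $\epsilon_r$.

Let radiation domination begin at temperature $T_{\rm rd}$, a number $\Delta N$ of e-folds after the hPT. A mode labeled $z$ then has present frequency
\begin{equation}
f\simeq2.6\times10^{-8}\,{\rm Hz}\;z\,e^{-\Delta N}\frac{H}{H_{\rm rd}}\frac{T_{\rm rd}}{\rm GeV}\Big(\frac{g_*}{100}\Big)^{1/6}.
\end{equation}
In our example, with $T_{\rm rd}\simeq T_e$, the induced peak lies near $0.2$~Hz for $\Delta N\simeq14$.

The later cPT and its high-frequency peak are as described in Ref.~\cite{SLC}. At strong dissipation, however, its low-frequency partner is the peak induced by Eq.~\eqref{shape}. That peak lies above the collision peak in frequency by a factor of order $\sqrt Q$. An estimate of the duration of inflation from the two observed frequencies must include this factor.

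\section{Conclusions}
\label{sec4}

A short heating transition in warm inflation cannot radiate GWs without also perturbing the curvature. Isotropy fixes the ratio of the two sources, and the adjoint equations \eqref{adj} fix the response. The resulting inequalities \eqref{main1} and \eqref{main2} hold for any dissipation strength and heating history, and they require no model of the collisions. At strong dissipation the induced signal grows as a high power of $Q$, and its scalar source has a shape determined by the temperature exponent of the friction. This opens to observation a regime in which the collision signal is negligible.

Our results have several limitations. They hold at leading order in slow roll, in $\alpha$ and in the duration of the transition. The induced signal is computed for Gaussian $\zeta$, and we have neglected viscosity, which cuts off the plateau \eqref{weak} at large $z$.

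The stress of long-lived sound waves is not an impulse and is not covered by Eq.~\eqref{white}. It is of higher order in $\alpha$, but it acts for longer, and it may matter when $\alpha\beta/H\gtrsim1$. This applies in particular to the extrapolation to $\kappa\alpha=0.05$.

Finally, we have not evaluated $\mathcal J$ for a cold start with $Q\gtrsim1$, in which the inertia of the inflaton matters and $\beta$ itself rises with $Q$. The inequalities apply there, but their coefficient requires integrating Eqs.~\eqref{bg} and \eqref{adj}. The scaling $Q^{6n+3}$ should not be assumed for that history.

\end{document}
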